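\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\Tri}{\mathsf{Tri}}
\DeclareMathOperator{\Pair}{\mathsf{Pair}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ann}{\mathsf{ann}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\newcommand{\kk}{\Bbbk}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\lar}{\longrightarrow}

\title[Cohen--Macaulay modules and triples]{Maximal Cohen--Macaulay modules and triples: a short proof of the Burban--Drozd theorem}
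\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short elementary proof of the theorem of Burban and Drozd which identifies maximal Cohen--Macaulay modules over a non--isolated surface singularity with a category of triples. After a suitable choice of two parameters, both the equivalence and its inverse are given by intersecting two modules. The argument applies to every finite birational extension of a two--dimensional Cohen--Macaulay local ring.
\end{abstract}

\maketitle

\section{Introduction and historical remarks}

Our subject is the following question. Let $A$ be a Cohen--Macaulay surface singularity with normalization $R \ne A$. What has to be added to a maximal Cohen--Macaulay $R$--module to obtain a maximal Cohen--Macaulay $A$--module? The simplest example is the union of two planes, $A = \kk\llbracket x,y,z\rrbracket/(xy)$. Here
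$$
A = \bigl\{(f,g) \in \kk\llbracket x,z\rrbracket \times \kk\llbracket y,z\rrbracket \;\big|\; f(0,z) = g(0,z)\bigr\},
$$
and further maximal Cohen--Macaulay modules arise from the conditions $f(0,z) = \alpha(z) g(0,z)$, where $\alpha$ is a Laurent series. Thus the gluing datum lives at the generic point of the double line.

For curve singularities, a description of modules by gluing along the conductor goes back to Drozd and Roiter \cite{DR} and Jacobinski \cite{Jac}. It was developed by Green and Reiner \cite{GR}, Wiegand \cite{Wie} and others, and it is closely related to the patching constructions of Milnor \cite{Mil} and Ferrand \cite{Fer}.

For surfaces, the answer is due to Burban and Drozd \cite{Surv, BD}. Let $A$ be a reduced, complete or analytic, non--isolated Cohen--Macaulay surface singularity. Their Main Theorem \cite[Theorem 3.5]{BD} says that a natural functor
$$
\FF: \CM(A) \lar \Tri(A)
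$$
to a certain \emph{category of triples} is an equivalence. It is the basis of their work on degenerate cusps and on Schreyer's question. Later it was applied to Calogero--Moser systems by Burban and Zheglov \cite{BZ} and to mirror symmetry by Cho, Jeong, Kim and Rho \cite{CJKR}. We know of two earlier proofs.
\begin{itemize}
\item Burban and Drozd \cite[Section 4]{BD} rewrite the triples in terms of Serre quotient categories. They define the inverse functor as the Macaulayfication of a kernel in such a quotient. Essential surjectivity takes six steps and relies on the analogous theorem for curves, proved separately in \cite[Appendix A]{BD}.
\item Leuschke and Wiegand \cite[Section 14.2]{LW} have a simpler argument, which requires $R$ and the quotient of $A$ by the conductor to be regular; see \cite[Remark 4.9]{BD}.
\end{itemize}
The results of this article are as follows.

\medskip
\noindent
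\textbf{Result A}. We prove the Main Theorem in full generality, without quotient categories and without a reduction to curves, see Theorem \ref{T:main}. The idea is to choose a system of parameters $c, s$ of $A$ with $c$ \emph{in the conductor}. Then a triple amounts to a module $N \in \CM(R)$ together with an $A_s$--submodule $P \subseteq N_s$ such that $RP = N_s$. The equivalence and its inverse become
\begin{equation}\label{E:functors}
M \longmapsto (M_c \cap RM_s,\; M_s) \qquad \text{and} \qquad (N,P) \longmapsto N \cap P,
\end{equation}
and both compositions are computed in a few lines. We do not need $A$ to be reduced or complete, nor $R$ to be normal.

\medskip
\noindent
\textbf{Result B}. The same formulae give a direct proof of the companion statement \cite[Theorem 3.9]{BD} on modules which are locally free on the punctured spectrum, see Theorem \ref{T:lf}. The classification of the resulting matrix problems, which is the other part of \cite{BD}, is not discussed here.

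\medskip
The two ingredients of the proof are classical. The equality $M = M_c \cap M_s$ says that a module of depth two is the module of its sections over the punctured spectrum; compare \cite[Proposition 3.10]{Surv}. The identity $IP = IRP$ for the conductor $I$ underlies the theory for curves and is also used in \cite[Lemma 3.2]{BD}. Moreover, once $\FF$ is known to be an equivalence, our formula for its inverse can be read off from $M \cong \Hom\bigl(\FF(A), \FF(M)\bigr)$, and descriptions of this kind appear in rank one in \cite{BZ}. Our contribution is the observation that, for the above choice of parameters, the two ingredients prove the whole theorem.

\section{Generalities on modules of depth two}

\subsection{Notation and standard facts}
Throughout, $(A,\idm)$ is a Noetherian local Cohen--Macaulay ring of Krull dimension two and $Q(-)$ denotes the total ring of fractions. We write $\CM(A)$ for the category of maximal Cohen--Macaulay $A$--modules, the zero module included. We quote two textbook facts. The second one serves only to compare definitions in Remark \ref{R:dual}.
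\begin{itemize}
\item[(F1)] Let $a,b$ be any system of parameters of a two--dimensional Noetherian local ring. A Noetherian module $X$ is maximal Cohen--Macaulay if and only if $a$ acts injectively on $X$ and $b$ acts injectively on $X/aX$, see \cite[Theorems 1.2.8 and 2.1.2]{BH}.
\item[(F2)] Suppose that $A$ has a canonical module $K$, and put $X^\vee = \Hom_A(X,K)$. Then $K \in \CM(A)$, and the canonical map $X \to X^{\vee\vee}$ is bijective for all $X \in \CM(A)$, see \cite[Definition 3.3.1 and Theorem 3.3.10]{BH}.
\end{itemize}

Fix a ring $R$ which is finite over $A$ and satisfies $A \subsetneq R \subseteq Q(A)$. Let $\CM(R)$ be the category of those $R$--modules which are maximal Cohen--Macaulay over $A$.

In the setting of \cite{BD}, $R$ is the normalization of $A$. It is then a product of two--dimensional local rings finite over $A$, and a system of parameters of $A$ is a system of parameters of each factor. By (F1), $\CM(R)$ has its usual meaning in that case.

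\subsection{Two parameters}
The \emph{conductor}
$$
I = \Ann_A(R/A) = \{r \in R \mid rR \subseteq A\}
$$
is a proper ideal of both $A$ and $R$. It contains a non--zero divisor $c$ of $A$, for instance a common denominator of finitely many generators of the $A$--module $R$. Since $A/cA$ has dimension one, we can choose $s \in \idm$ such that $c,s$ is a system of parameters. These two elements are fixed from now on.

We write $X_c = X[c^{-1}]$, and similarly for $s$ and $cs$. If $cs$ acts injectively on $X$, we regard $X$, $X_c$ and $X_s$ as submodules of $X_{cs}$. By (F1), this applies to every $X \in \CM(A)$. Note that $R \subseteq A_c$. Hence $X_c$ and $X_{cs}$ are $R$--modules in a unique way compatible with the action of $A$, and $A$--linear maps between such modules are $R$--linear. For $P \subseteq X_{cs}$, we denote by $RP$ the $R$--submodule generated by $P$.

\begin{lemma}\label{L:intersection}
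Let $X$ be a Noetherian $A$--module on which $cs$ acts injectively. Then $X \in \CM(A)$ if and only if $X = X_c \cap X_s$.
\end{lemma}

\begin{proof}
Let $X \in \CM(A)$ and $u/c^n = v/s^n$, where $u,v \in X$ and $n \ge 1$. Then $s^n u \in c^n X$. By (F1) for the parameters $c^n, s^n$ we get $u \in c^n X$, so $u/c^n \in X$.

Conversely, assume that $X = X_c \cap X_s$. If $su = cv$ with $u,v \in X$, then $u/c = v/s \in X$, so $u \in cX$. Thus $s$ acts injectively on $X/cX$, and (F1) applies.
\end{proof}

\subsection{Macaulayfication}
A \emph{Macaulayfication} of a Noetherian $A$--module $X$ is a morphism $\delta: X \to X^\dagger$ with $X^\dagger \in \CM(A)$, through which every morphism from $X$ to an object of $\CM(A)$ factors uniquely. As in \cite{BD}, we write $R \boxtimes_A M = (R \otimes_A M)^\dagger$. The next lemma constructs this module.

\begin{lemma}\label{L:hull}
For $M \in \CM(A)$ consider the $R$--module $\tM := M_c \cap RM_s \subseteq M_{cs}$. Then:
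\begin{enumerate}
\item $I\tM \subseteq M \subseteq \tM$, $\;\tM_s = RM_s$ and $\tM \in \CM(R)$.
\item The map $\delta: R \otimes_A M \to \tM$, $r \otimes m \mapsto rm$, is a Macaulayfication. Thus $R \boxtimes_A M = \tM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $M \subseteq \tM$, and $I\tM \subseteq M_c \cap M_s = M$ by Lemma \ref{L:intersection}. In particular $\tM \subseteq c^{-1}M$, so $\tM$ is Noetherian and $\tM_c = M_c$. The inclusions $RM \subseteq \tM \subseteq RM_s$ give $\tM_s = RM_s$. Hence $\tM = \tM_c \cap \tM_s$, and Lemma \ref{L:intersection} shows that $\tM \in \CM(R)$.

(2) Let $f: R \otimes_A M \to Y$ be $A$--linear with $Y \in \CM(A)$. Let $g: M_{cs} \to Y_{cs}$ be the localization of $m \mapsto f(1 \otimes m)$. Then $g(rm) = f(r \otimes m)$ for $r \in R$ and $m \in M$, because both sides agree after multiplication by $c$. Therefore $g(RM_s) \subseteq Y_s$, and so $g(\tM) \subseteq Y_c \cap Y_s = Y$. Thus $f$ factors through $\delta$. The factorization is unique since $c\tM \subseteq M$ and $c$ acts injectively on $Y$.
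\end{proof}

\begin{remark}\label{R:dual}
In \cite{BD}, Macaulayfication is realized as the double dual with respect to a canonical module $K$. This gives the same module. Indeed, part (2) with $Y = K$ says that $\delta^\vee$ is bijective. By (F2) we obtain
$$
(R \otimes_A M)^{\vee\vee} \cong \tM^{\vee\vee} \cong \tM.
$$
These isomorphisms are $R$--linear, natural in $M$ and compatible with the maps from $R \otimes_A M$.
\end{remark}

\section{The category of triples}

Put $\bar A = A/I$ and $\bar R = R/I$.

\begin{lemma}\label{L:fractions}
We have $Q(\bar A) = \bar A_s$ and $Q(\bar R) = \bar R_s$.
\end{lemma}

\begin{proof}
If $r \in R$ and $sr \in I$, then $rR \subseteq A_c \cap A_s = A$, so $r \in I$. Hence $s$ is a non--zero divisor of $\bar R$ and of its subring $\bar A$. The rings $\bar A_s$ and $\bar R_s$ are finite over the zero--dimensional Noetherian ring $(A/cA)_s$. So they are Artinian, and all their non--zero divisors are already invertible.
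\end{proof}

In particular, $Q(\bar A)$ is a subring of $Q(\bar R)$. For an $A$--module $M$ and an $R$--module $N$ we get
\begin{equation}\label{E:fibres}
Q(\bar A) \otimes_A M = M_s/IM_s \qquad \text{and} \qquad Q(\bar R) \otimes_R N = N_s/IN_s.
\end{equation}

\begin{definition}[{\cite[Definition 3.3]{BD}}]
An object $(N,V,\theta)$ of $\Tri(A)$ consists of a module $N \in \CM(R)$, a Noetherian $Q(\bar A)$--module $V$ and a surjective $Q(\bar R)$--linear map
$$
\theta: Q(\bar R) \otimes_{Q(\bar A)} V \lar Q(\bar R) \otimes_R N
$$
whose adjoint $\tilde\theta: V \to Q(\bar R) \otimes_R N$, $v \mapsto \theta(1 \otimes v)$, is injective. A morphism $(N,V,\theta) \to (N',V',\theta')$ consists of an $R$--linear map $\varphi: N \to N'$ and a $Q(\bar A)$--linear map $\psi: V \to V'$ with $(1 \otimes \varphi)\theta = \theta'(1 \otimes \psi)$, or equivalently $(1 \otimes \varphi)\tilde\theta = \tilde\theta'\psi$.
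\end{definition}

For $M \in \CM(A)$, let $\theta_M$ be the map
$$
Q(\bar R) \otimes_{Q(\bar A)} \bigl(Q(\bar A) \otimes_A M\bigr) \cong Q(\bar R) \otimes_R (R \otimes_A M) \xrightarrow{1 \otimes \delta} Q(\bar R) \otimes_R (R \boxtimes_A M).
$$

\begin{theorem}[Main Theorem]\label{T:main}
The rule
$$
\FF(M) = \bigl(R \boxtimes_A M,\; Q(\bar A) \otimes_A M,\; \theta_M\bigr)
$$
defines an equivalence of categories $\FF: \CM(A) \to \Tri(A)$. A quasi--inverse functor is given by
\begin{equation}\label{E:inverse}
\GG(N,V,\theta) = \bigl\{n \in N \;\big|\; 1 \otimes n \in \tilde\theta(V)\bigr\}.
\end{equation}
\end{theorem}

\noindent
The case where $A$ is reduced and complete or analytic, and $R$ is its normalization, is \cite[Theorem 3.5]{BD}. That $\FF(M)$ is a triple is part of the assertion.

\section{Pairs of modules and proof of Main Theorem}

We first replace $V$ by its preimage in $N_s$.

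\begin{definition}
An object $(N,P)$ of $\Pair(A)$ consists of a module $N \in \CM(R)$ and an $A_s$--submodule $P \subseteq N_s$ with $RP = N_s$. A morphism $(N,P) \to (N',P')$ is an $R$--linear map $\varphi: N \to N'$ with $\varphi_s(P) \subseteq P'$.
\end{definition}

\begin{lemma}\label{L:pairs}
There is an equivalence
$$
\EE: \Pair(A) \lar \Tri(A), \qquad (N,P) \longmapsto (N, P/IP, \theta),
$$
where $\tilde\theta: P/IP \to N_s/IN_s$ is induced by the inclusion $P \subseteq N_s$.
\end{lemma}

\begin{proof}
Since $I$ is an ideal of $R$, every pair satisfies
$$
IP = IRP = IN_s.
$$
Hence $\tilde\theta$ is the inclusion of $P/IN_s$ into $N_s/IN_s$. The map $\theta$ is surjective because $RP = N_s$, and $P/IP$ is Noetherian because $N_s$ is a Noetherian $A_s$--module. So $\EE(N,P)$ is a triple.

An $R$--linear map $\varphi: N \to N'$ is part of a morphism $(\varphi,\psi): \EE(N,P) \to \EE(N',P')$ exactly when $1 \otimes \varphi$ maps $P/IN_s$ into $P'/IN'_s$, that is, when $\varphi_s(P) \subseteq P'$. In this case $\psi$ must be the restriction of $1 \otimes \varphi$. So $\EE$ is a fully faithful functor.

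Finally, given a triple $(N,V,\theta)$, let $P \subseteq N_s$ be the preimage of $\tilde\theta(V) \subseteq N_s/IN_s$. Surjectivity of $\theta$ means that $RP + IN_s = N_s$. As $IN_s \subseteq P$, we get $RP = N_s$. The isomorphism $\tilde\theta: V \to P/IN_s$ now identifies $(N,V,\theta)$ with $\EE(N,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $M \in \CM(A)$. By Lemma \ref{L:hull}, $(\tM, M_s)$ is a pair and $\tM = R \boxtimes_A M$. Under the identifications (\ref{E:fibres}), the map $\tilde\theta_M: M_s/IM_s \to \tM_s/I\tM_s$ is induced by the inclusion $M \subseteq \tM$. Therefore
$$
\FF(M) = \EE(\tM, M_s),
$$
naturally in $M$. By Lemma \ref{L:pairs}, it remains to show that the two constructions (\ref{E:functors}) are inverse to each other.

Starting from $M \in \CM(A)$, Lemma \ref{L:intersection} gives
$$
\tM \cap M_s = M_c \cap RM_s \cap M_s = M_c \cap M_s = M.
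$$

Starting from a pair $(N,P)$, consider the Noetherian $A$--module $M = N \cap P$. Every element of $P$ is multiplied into $N$ by a power of $s$, so $M_s = P$. Next, $cN \subseteq cRP \subseteq P$, so $cN \subseteq M \subseteq N$ and $M_c = N_c$. Since $P \subseteq N_s$ and $N_c \cap N_s = N$, we obtain the following equalities inside $M_{cs} = N_{cs}$:
$$
M_c \cap M_s = N_c \cap P = N \cap P = M, \qquad\quad M_c \cap RM_s = N_c \cap N_s = N.
$$
The first one shows that $M \in \CM(A)$, by Lemma \ref{L:intersection}. The second one shows that $(\tM, M_s) = (N,P)$.

Both constructions act on a morphism by localizing it at $cs$ and restricting the result. Hence they are functors, and the above identifications are natural. Thus $\FF$ is an equivalence. For the pair attached to a triple in the proof of Lemma \ref{L:pairs}, the module $N \cap P$ is the one in (\ref{E:inverse}).
\end{proof}

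\section{Remarks on modules locally free on the punctured spectrum}

In this section $A$ is reduced and $R$ is its normalization, still assumed finite over $A$. The following complement to the Main Theorem is \cite[Theorem 3.9]{BD}.

\begin{theorem}\label{T:lf}
A module $M \in \CM(A)$ is locally free on the punctured spectrum if and only if $\theta_M$ is bijective.
\end{theorem}

\begin{proof}
Let $\idp \ne \idm$ be a prime ideal of $A$. The ring $R_\idp$ is normal of dimension at most one, and $\tM$ is torsion free by (F1). Hence $\tM_\idp$ is projective over $R_\idp$. If $I \not\subseteq \idp$, then $A_\idp = R_\idp$ and $M_\idp = \tM_\idp$ by Lemma \ref{L:hull}(1), so $M_\idp$ is free.

The remaining primes $\idp \ne \idm$ contain $c$, hence not $s$, so they are exactly the points of $\Spec(\bar A_s)$. For such $\idp$, the map $\delta_\idp: R_\idp \otimes_{A_\idp} M_\idp \to \tM_\idp$ is surjective by Lemma \ref{L:hull}(1), and $(\theta_M)_\idp$ is its reduction modulo $I$. It suffices to show that $M_\idp$ is free if and only if $(\theta_M)_\idp$ is bijective.

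The kernel of $\delta$ is killed by $c$, since $c\sum r_i \otimes m_i = 1 \otimes c\sum r_i m_i$. If $M_\idp$ is free, then $c$ acts injectively on $R_\idp \otimes_{A_\idp} M_\idp$. So $\delta_\idp$ and $(\theta_M)_\idp$ are bijective.

Conversely, let $(\theta_M)_\idp$ be bijective. Choose a surjection $\pi: A_\idp^n \to M_\idp$ with $n$ minimal. It extends to the surjection
$$
\pi' = \delta_\idp \circ (1 \otimes \pi): R_\idp^n \lar \tM_\idp.
$$
Both factors are bijective modulo $\idp$, and $\pi'$ splits because $\tM_\idp$ is projective. By Nakayama's lemma its kernel is zero. Hence $\pi$ is injective and $M_\idp$ is free.
\end{proof}

\begin{example}
Let $\kk$ be a field and $A = \kk\llbracket x,y,z\rrbracket/(xyz)$. Then
$$
R = \kk\llbracket x,y\rrbracket \times \kk\llbracket y,z\rrbracket \times \kk\llbracket z,x\rrbracket, \qquad I = (xy,yz,zx),
$$
and one can take $c = xy+yz+zx$ and $s = x+y+z$. The ring $Q(\bar A)$ has one factor $\kk(\!(t)\!)$ for each coordinate axis. The ring $Q(\bar R)$ has two such factors for each axis, one for each plane containing it.

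In a triple $(N,V,\theta)$, the module $N$ is free over each factor of $R$. The map $\theta$ is bijective exactly when, for each axis, the corresponding component of $\tilde\theta(V)$ is the graph of an isomorphism between the vector spaces coming from the two planes. By Theorems \ref{T:main} and \ref{T:lf}, the objects of $\CM(A)$ which are locally free on the punctured spectrum are therefore, up to isomorphism, the modules
$$
\left\{(f,g,h) \in R^n \;\middle|\;
\begin{aligned}
g(t,0) &= \alpha\, f(0,t)\\
h(t,0) &= \beta\, g(0,t)\\
f(t,0) &= \gamma\, h(0,t)
\end{aligned}
\right\}, \qquad \alpha, \beta, \gamma \in \GL_n\bigl(\kk(\!(t)\!)\bigr).
$$
In contrast to the recipe of \cite[Corollary 4.10]{BD}, no Macaulayfication has to be applied afterwards. Finding generators and matrix factorizations for these modules is a separate problem, for which we refer to \cite{BD, CJKR}.
\end{example}

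\end{document}
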